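\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}

\title{Stable vegetation stripes and the Busse balloon of the Klausmeier model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klausmeier's equations are the basic model of banded vegetation on dry hillslopes, but the stability of their large-amplitude stripes has rested on computation. We determine, up to absolute constants, which wavelengths are stable when advection is strong. Let $a$ be the rainfall, $m$ the mortality and $1/\eps$ the advection speed, with $\eps(1+a^4)$ small. For a wavelength $T\in(0,\infty]$ put $\cR=a^2(1-e^{-\eps T})^2/(\eps m^{3/2})$. If $\cR$ exceeds an absolute constant, we construct a stripe pattern of wavelength $T$ and prove that it is spectrally and nonlinearly stable in the plane. If $\cR$ is below a second absolute constant, every stripe pattern of wavelength $T$ is spectrally unstable. The main tool is an energy identity for the third-order eigenvalue problem at the uphill edge of a band.
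\end{abstract}

\section{Introduction}

On gentle slopes in drylands, plants often grow in bands that follow the contour lines. Rain runs off the bare soil between the bands and is captured at the uphill edge of the next one, so that the pattern creeps upslope. Many spacings are possible under the same conditions. The set of stable wavelengths, viewed as a function of the rainfall, is called the \emph{Busse balloon}. It determines how far the rainfall can drop before a pattern loses bands or gives way to desert~\cite{Siteur}, and it has been compared with field data~\cite{PNAS}.

Much of the theory of these patterns goes back to the model of Klausmeier~\cite{K},
\begin{equation}\label{eq:K}
\begin{cases}
U_t=\eps^{-1}U_x+a-U-UV^2,\\
V_t=\Delta V-mV+UV^2,
\end{cases}\qquad (x,y)\in\R^2.
\end{equation}
Here $U$ is water, $V$ is biomass, $a>0$ is the rainfall and $m>0$ is the mortality. The $x$-axis points uphill, and $\eps>0$ is small because water moves much faster than plants spread.

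Sherratt~\cite{Sh} mapped the patterns of~\eqref{eq:K} by asymptotic and numerical methods. His work identifies the rainfall scales $\eps^{1/2}$ and $\eps^{-1/4}$ that appear below, as well as the instability of slowly moving patterns. Busse balloons for~\eqref{eq:K} and its extensions have been computed many times; see~\cite{vdS,Siteur,RGS}. Stability analyses are available for small-amplitude patterns near onset~\cite{vdS,YRS}, and for models with strong water diffusion, in which transverse instabilities occur~\cite{Siero,SD,Car}.

Carter and Doelman~\cite{CD} proved that~\eqref{eq:K} has large-amplitude traveling stripes. Bastiaansen, Carter and Doelman~\cite{BCD} then proved two-dimensional spectral stability of solitary stripes in a modified model, with growth term $(1-bV)UV^2$ and $b>0$. The carrying capacity $1/b$ is essential to their proof. It makes each edge of a stripe a scalar bistable front, to which Sturm--Liouville theory applies. In~\eqref{eq:K} the water is used up inside the front, and the eigenvalue problem there is of third order. They left open the stability of stripes in~\eqref{eq:K}, the stability of periodic patterns, and nonlinear stability. To our knowledge, no large-amplitude pattern of~\eqref{eq:K} has since been proved stable, even in one dimension.

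We address these three questions and prove a matching instability theorem. For $T\in(0,\infty]$, with $T=\infty$ denoting a solitary stripe, set
\begin{equation}\label{eq:R}
\cR=\frac{a^2(1-e^{-\eps T})^2}{\eps\,m^{3/2}}.
\end{equation}
The factor $a(1-e^{-\eps T})$ is the water level that builds up from zero over a bare stretch of length $T$. We assume throughout that
\begin{equation}\label{eq:regime}
\eps(1+a^4)\le\eps_0(m)
\end{equation}
for a sufficiently small $\eps_0(m)>0$. Our results show that there are absolute constants $0<\cR_-<\cR_+$ such that
\[
\{(a,T):\cR\ge\cR_+\}\ \subset\ \text{Busse balloon}\ \subset\ \{(a,T):\cR>\cR_-\}.
\]
The patterns that give the first inclusion are nonlinearly stable on $\R^2$ (Theorems~\ref{thm:exist}, \ref{thm:spec} and~\ref{thm:nonlin}). The second inclusion concerns all stripe patterns, whatever their speed or shape (Theorem~\ref{thm:unstable}). In particular, the shortest stable wavelength is of order $m^{3/4}/(a\sqrt\eps)$, and the least rainfall that supports a stable pattern is of order $m^{3/4}\sqrt\eps$. We do not locate the exact boundary between $\cR_-$ and $\cR_+$.

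The main step is Proposition~\ref{prop:front}, which replaces Sturm--Liouville theory at the front. Weighted energy estimates for integrated perturbations are familiar from viscous shocks~\cite{Goo}, and energy methods have been used for autocatalytic fronts with nearly equal diffusivities~\cite{FG}. Here we use two different antiderivatives of the perturbation. One makes the differential operator symmetric, and its pairing with the other has positive real part. Passing from a single wave to periodic waves of long period is also a classical theme~\cite{SS,ACRS}. We need estimates that are uniform in $T$, $a$ and $\eps$, and obtain them from weighted integral equations.

In \S\ref{sec:limit} we study the singular limit and state the existence theorem, which is proved in \S\ref{sec:persist}. The stability results are stated in \S\ref{sec:stab}. We prove spectral stability in \S\ref{sec:specproof}, nonlinear stability in \S\ref{sec:nonlin} and instability in \S\ref{sec:unstable}, and close with a discussion in \S\ref{sec:disc}.

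\section{Singular limit of the traveling wave equation}\label{sec:limit}

\subsection{Scaling}

Write $\nu=1/\eps$ and $\xi=x-ct$. A \emph{stripe pattern of wavelength $T$} is a nonconstant, nonnegative solution of
\begin{equation}\label{eq:TW}
(\nu+c)U'=U-a+UV^2,\qquad V''+cV'-mV+UV^2=0
\end{equation}
that has least period $T$ or, if $T=\infty$, tends to $(a,0)$ as $\xi\to\pm\infty$.

For $c>0$ put $z=c\xi$, rescale $y$ by $c$ and $t$ by $c^2$, and set
\[
U=c^{3/2}(\nu+c)^{-1/2}u,\qquad V=c^{1/2}(\nu+c)^{1/2}v.
\]
Then~\eqref{eq:K} becomes
\begin{equation}\label{eq:scaled}
\sigma u_t=u_z+A\rho-\gamma u-uv^2,\qquad v_t=\Delta v+v_z-\mu v+uv^2.
\end{equation}
The new period is $Z=cT$, and
\begin{equation}\label{eq:par}
\mu=\frac m{c^2},\quad \sigma=\frac c{\nu+c},\quad \gamma=\frac1{c(\nu+c)},\quad
\rho=\frac\gamma{1-e^{-\gamma Z}},\quad A=\frac{a(\nu+c)^{1/2}}{c^{3/2}}(1-e^{-\gamma Z}).
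\end{equation}
We treat $\mu,\sigma,\gamma>0$ and $Z\in(0,\infty]$ as independent parameters and $A$ as an unknown. Define
\begin{equation}\label{eq:iota}
\delta=\rho e^{-\gamma Z}=\frac{\gamma}{e^{\gamma Z}-1},\qquad
\iota=\mu+\rho\mu^{-3/2}+\sigma\mu^{-1/2}+\rho\sigma/\gamma .
\end{equation}
The singular limit is $\iota\to0$. Through \S\ref{sec:specproof}, $o(\cdot)$ refers to this limit, and $C$ and $\kappa$ denote large and small positive absolute constants. We prove uniform statements by considering arbitrary sequences of parameters with $\iota\to0$, and we suppress the index.

\subsection{The layer front}

The limiting profile equations are $u'=uv^2$ and $v''+v'+uv^2=0$. The following front appears in~\cite{CD}; see also~\cite{SSWS} for related band edges. We include a proof because we need the inequality $|v_0'|<v_0$.

\begin{Lemma}\label{lem:front}
There are $u_*\in[2^{-1/2},2^{1/2}]$ and a positive solution of
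\begin{equation}\label{eq:front}
u_0'=u_0v_0^2,\qquad v_0'+v_0+u_0=u_*
\end{equation}
that tends to $(0,u_*)$ at $-\infty$ and to $(u_*,0)$ at $+\infty$. It satisfies
\[
-v_0<v_0'<0,\qquad \kappa\le \frac{v_0(z)}{\min\{1,e^{-z}\}}\le C,\qquad u_0(z)\le C\min\{1,e^{z/4}\}.
\]
\end{Lemma}

\begin{proof}
Put $(u_0,v_0)=u_*(p,q)$, so that $p'=u_*^2pq^2$ and $q'=1-p-q$. The equilibrium $(1,0)$ has eigenvalues $0$ and $-1$. On one branch of its strong stable manifold, $q\sim Ce^{-z}$ and $0<1-p=O(q^2)$. Follow this branch backwards in the triangle $\{0<p<1,\ 1-p<q<1\}$. It can leave only through $q=1$ or through $p+q=1$. Both exits are transverse, so each occurs for an open set of $u_*$.

In the triangle, $-dp/dq=u_*^2pq^2/(p+q-1)$. As long as $1-p\le q/2$, this gives $1-p\le u_*^2q^2$. Hence the orbit leaves through $q=1$ if $u_*^2<1/2$. Since $p+q-1\le pq$, we also have $1-p\ge u_*^2q^2/2$. Hence the orbit leaves through $p+q=1$ if $u_*^2>2$. For some intermediate value it stays in the triangle and, being monotone, converges to $(0,1)$. The triangle gives $-v_0<v_0'<0$, and the remaining bounds follow from the limits at the two ends.
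\end{proof}

We fix such a front and write $f_0=u_0v_0^2=u_0'$.

\subsection{Linearization about the layer front}

In the limit, the water responds instantaneously to the vegetation. A perturbation $\phi$ of $v_0$ changes $u_0=u_*\exp(-\int_z^\infty v_0^2)$ by $-2u_0\int_z^\infty v_0\phi$ to first order. The linearized operator is therefore
\[
L_0\phi=\phi''+\phi'-2\Big(u_0\int_z^\infty v_0\phi\Big)'.
\]

\begin{Proposition}\label{prop:front}
Let $\phi\in C^2(\R,\C)$ satisfy $|\phi|\le C\min\{1,e^{-3z/4}\}$.
\begin{enumerate}[(i)]
\item If $L_0\phi=\Lambda\phi$ with $\Re\Lambda\ge0$ and $\phi\ne0$, then $\Lambda=0$ and $\phi$ is a multiple of $v_0'$.
\item If $L_0\phi=k_1v_0'+k_2f_0$ with $k_1,k_2\in\C$, then $k_2=\frac32k_1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose $L_0\phi=\Lambda\phi+F$, where $F=k_1v_0'+k_2f_0$. Define
\[
P=\int_z^\infty\phi,\qquad \Psi=\int_z^\infty v_0\phi,\qquad h=\Psi/v_0^2.
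\]
Integration over $(z,\infty)$ gives $P''+P'+2u_0\Psi=\Lambda P+\int_z^\infty F$. Now $P'=\Psi'/v_0=2v_0'h+v_0h'$ and $v_0''+v_0'+u_0v_0^2=0$. Hence
\begin{equation}\label{eq:sym}
(e^zv_0^3h')'=e^zv_0^2\Big(\Lambda P+\int_z^\infty F\Big).
\end{equation}
Moreover $(P-\Psi/v_0)'=v_0'\Psi/v_0^2$, and therefore
\[
\Big(e^zv_0\Big|P-\frac\Psi{v_0}\Big|^2\Big)'
=e^z\Big[(v_0+v_0')|P|^2+(v_0-v_0')\frac{|\Psi|^2}{v_0^2}-2\Re(P\bar\Psi)\Big].
\]
At $+\infty$ we have $P,\Psi/v_0=O(e^{-3z/4})$ and $h,h'=O(e^{z/4})$. At $-\infty$ all four functions are $O(|z|)$. Thus no boundary terms arise here or below, and
\begin{equation}\label{eq:identity}
\Re\int_\R e^zP\bar\Psi=\frac12\int_\R e^z\Big[(v_0+v_0')|P|^2+(v_0-v_0')\frac{|\Psi|^2}{v_0^2}\Big].
\end{equation}
By Lemma~\ref{lem:front}, this is positive unless $\phi=0$.

For (i), take $F=0$, multiply~\eqref{eq:sym} by $\bar h$ and integrate:
\[
\Lambda\int_\R e^zP\bar\Psi=-\int_\R e^zv_0^3|h'|^2.
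\]
If $\Lambda\ne0$, then $\Re(1/\Lambda)\ge0$, which contradicts the positivity of~\eqref{eq:identity}. So $\Lambda=0$, $h$ is constant and $\phi=-2hv_0'$.

For (ii), take $\Lambda=0$. By~\eqref{eq:front}, $\int_z^\infty F=-k_1v_0+k_2(v_0+v_0')$. Integrating~\eqref{eq:sym} gives $(-k_1+\frac23k_2)\int e^zv_0^3=0$.
\end{proof}

\subsection{Main existence result}

\begin{Theorem}[Periodic and solitary stripes]\label{thm:exist}
There is an absolute constant $\cR_+$, and for each $m>0$ there is $\eps_0(m)>0$, with the following property. If $a,\eps>0$ and $T\in(0,\infty]$ satisfy~\eqref{eq:regime} and $\cR\ge\cR_+$, then~\eqref{eq:K} has a positive stripe pattern $\Phi=(U,V)$ of wavelength $T$ with
\begin{equation}\label{eq:speed}
c=(1+o(1))\Big(\frac{a^2(1-e^{-\eps T})^2}{\eps u_*^2}\Big)^{1/3},\qquad \max V=(1+o(1))\,u_*\sqrt{c/\eps}.
\end{equation}
Its parameters satisfy $\iota\le C\cR^{-2/3}+C(m)(\eps a^4)^{1/3}$.
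\end{Theorem}

\section{Persistence of solutions for $0<\iota\ll1$}\label{sec:persist}

The estimates of this section are used for both existence and stability, so we include the spectral parameters from the start.

\subsection{Weighted spaces}

Let $\beta=\frac12(\sqrt{1+4\mu}-1)=(1+o(1))\mu$ and $\alpha=1+\beta$. Put
\[
E(z)=\min\{e^{\beta z},e^{-\alpha z}\},\qquad \omega(z)=\max_{n\in\mathbb Z}E(z+nZ),\qquad I=[-Z/2,Z/2].
\]
For $Z=\infty$ this means $\omega=E$ and $I=\R$. Since $E(z+s)\ge E(z)E(s)$,
\begin{equation}\label{eq:submult}
\omega(z-s)\,\omega(s)\le\omega(z).
\end{equation}
We have $\omega=e^{\beta z}$ on $[-Z/2,0]$ and $\omega\le e^{-z}+e^{-\beta Z/2}$ on $[0,Z/2]$. Both $\gamma$ and $1/Z$ are at most $\rho=o(\mu^{3/2})$. For $Z<\infty$ this gives $\beta Z\ge Z^{1/3}\to\infty$, and also $Z^{-1}e^{-\gamma Z}\le\delta\le Z^{-1}$. Consequently
\begin{equation}\label{eq:tails}
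e^{-\beta Z/8}=o(\delta)\quad\text{if }Z<\infty,\qquad \int_R^{Z/2}e^{\gamma z}\omega\le Ce^{-R/2}+o(1)\quad\text{for }R\ge0.
\end{equation}

Let $X_r$ and $Y_r$ be the spaces of integrable and of continuous functions on $I$, respectively, with finite norms
\[
\|f\|_{X_r}=\int_I|f|\,\omega^{-r},\qquad \|\phi\|_{Y_r}=\sup_I|\phi|\,\omega^{-r}.
\]
Put $\mu_1=\min\{\mu/8,\gamma/\sigma\}$, and note that $\delta\le\rho=o(\mu_1)$. We call $(\lambda,\Lambda,\zeta)\in\C^3$ \emph{admissible} if
\[
\Re\lambda\ge-\mu_1,\qquad \Re\Lambda\ge-\mu_1,\qquad \tfrac12\le|\zeta|\le2,
\]
with $\zeta=1$ if $Z=\infty$. Statements involving $r$ hold for $r=3/4$ and all admissible parameters, and also for $r=1$ when $(\lambda,\Lambda,\zeta)=(0,0,1)$.

Let $v$ be continuous and $Z$-periodic, with
\begin{equation}\label{eq:comparable}
\kappa\omega\le v\le C\omega .
\end{equation}
Extend a function $f$ on $I$ by $f(z+Z)=\zeta f(z)$, and define
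\[
Gf(z)=\int_\R\frac{E_\Lambda(z-s)}{\alpha_\Lambda+\beta_\Lambda}f(s)\,ds,\qquad
Wf(z)=\int_z^\infty e^{-\int_z^s(\sigma\lambda+\gamma+v^2)}f(s)\,ds.
\]
Here $\alpha_\Lambda,\beta_\Lambda$ are obtained from $\alpha,\beta$ by replacing $\mu$ with $\mu+\Lambda$, and $E_\Lambda$ equals $e^{\beta_\Lambda z}$ for $z\le0$ and $e^{-\alpha_\Lambda z}$ for $z\ge0$. These operators invert $\Lambda+\mu-\partial-\partial^2$ and $\sigma\lambda+\gamma+v^2-\partial$ on functions with Floquet multiplier $\zeta$. They are analytic in $(\lambda,\Lambda,\zeta)$.

\begin{Lemma}\label{lem:G}
We have $\|Gf\|_{Y_r}\le C(1+|\Lambda|)^{-1/2}\|f\|_{X_r}$.
\end{Lemma}

\begin{proof}
Since $\Re\sqrt w\ge\sqrt{\Re w}$ and $\beta$ is concave in $\mu$, we have $\Re\beta_\Lambda\ge\frac78\beta$. Thus $|E_\Lambda|\le E^{7/8}$. Because $\beta Z\to\infty$, for $|z|\le Z$ we have
\[
\sum_n2^{|n|}E(z+nZ)^{7/8}\le C\omega(z)^{3/4},\qquad \sum_nE(z+nZ)\le C\omega(z).
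\]
So the kernel of $G$ on $I\times I$ is bounded by $C(1+|\Lambda|)^{-1/2}\omega(z-s)^r$. Now apply~\eqref{eq:submult}.
\end{proof}

\subsection{The water equation}

\begin{Lemma}\label{lem:W}
Under~\eqref{eq:comparable},
\[
\sup_I|Wf|\le C\|f\|_{L^1(I)},\qquad \|v^2Wf\|_{X_r}\le C\min\big\{\|f\|_{X_r},\ \mu^{-1/2}\|f\|_{L^1(I)}\big\}.
\]
\end{Lemma}

\begin{proof}
We have $\Re(\sigma\lambda+\gamma)\ge0$ and $\int_Iv^2\ge\kappa/\beta$. Summing a geometric series over the cells in $s>Z/2$ gives
\begin{equation}\label{eq:Wbound}
|Wf(z)|\le\int_z^{Z/2}e^{-\int_z^sv^2}|f(s)|\,ds+Ce^{-\int_z^{Z/2}v^2}\int_Ie^{-\int_{-Z/2}^sv^2}|f(s)|\,ds,
\end{equation}
where the last term is absent if $Z=\infty$. This proves the first bound.

For $z\le s\le0$ in $I$ we have $\int_z^sv^2\ge\kappa\,\omega(s)(\omega(s)-\omega(z))/\beta$. Using $\omega(z)=e^{\beta z}$ as the variable of integration, we obtain
\begin{equation}\label{eq:wake}
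\int_{-Z/2}^s\omega(z)e^{-\int_z^sv^2}dz\le C\min\Big\{\frac1{\omega(s)},\frac{\omega(s)}\beta\Big\}.
\end{equation}
Multiply~\eqref{eq:Wbound} by $\omega(z)^{2-r}$ and integrate over $I$. By~\eqref{eq:tails} and by~\eqref{eq:wake} with $s=0$, the last term and the part $s\ge0$ of the first term contribute at most $C\|f\|_{L^1}$. In the remaining part $\omega(z)\le\omega(s)$. There~\eqref{eq:wake} bounds the coefficient of $|f(s)|$ by $C\min\{\omega(s)^{-r},\beta^{-1/2}\}$.
\end{proof}

The bounded stationary solution of the first equation of~\eqref{eq:scaled} is $u=A\,\cU[v]$, where
\[
\cU[v](z)=\rho\int_z^\infty e^{-\int_z^s(\gamma+v^2)}ds.
\]
We call a sequence $(u,v)$ \emph{front-like} if~\eqref{eq:comparable} holds, $v\to v_0$ locally uniformly, and $u=A\,\cU[v]$ with $A\to u_*$. The next lemma says that growth is then concentrated at the front.

\begin{Lemma}\label{lem:U}
Under~\eqref{eq:comparable} we have $\cU[v]\le C$ and, for each fixed $R\ge0$,
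\begin{equation}\label{eq:tight}
\int_{I\setminus[-R,R]}\cU[v]\,\omega\le Ce^{-\kappa R}+o(1).
\end{equation}
If $(u,v)$ is front-like, then $u\to u_0$ locally uniformly and $\|uv^2-f_0\|_{X_1}\to0$.
\end{Lemma}

\begin{proof}
The bound $\cU[v]\le C$ follows from $\rho\int_0^Ze^{-\gamma s}ds=1$ and $\int_Iv^2\ge\kappa/\beta$. With~\eqref{eq:tails}, it controls the part $z>R$ of~\eqref{eq:tight}. For $z<0$,
\[
\cU[v](z)\le Ce^{-\kappa(1-\omega(z))/\beta}+\rho\int_z^0e^{-\int_z^sv^2}ds.
\]
Integrate against $\omega$ over $z<-R$. The first term gives at most $C\exp(-\kappa(1-e^{-\beta R})/\beta)=Ce^{-\kappa R}+o(1)$. By~\eqref{eq:wake}, the second gives at most
\[
C\rho\int_{-\infty}^0\min\{e^{-\beta s},e^{\beta s}/\beta\}\,ds\le C\rho\beta^{-3/2}=o(1).
\]

Now let $(u,v)$ be front-like, and let $z$ lie in a fixed bounded set. In the integral defining $\cU[v](z)$, the values of $s$ outside $[R,Z-\mu^{-3/2}]$ contribute $O(\rho\mu^{-3/2}+e^{-\kappa/\beta})=o(1)$. On that interval, $\int_R^sv^2\le Ce^{-2R}+o(1)$, and $\rho e^{-\gamma s}ds$ has mass $1+o(1)$. Letting $R\to\infty$ shows that $\cU[v](z)\to\exp(-\int_z^\infty v_0^2)=u_0(z)/u_*$. Convergence in $X_1$ follows from~\eqref{eq:tight} and the decay of $f_0$.
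\end{proof}

\subsection{Passing to the limit}

For front-like $(u,v)$ define
\[
\cK\phi=G\big(2uv\phi-v^2W(2uv\phi)\big).
\]
Lemmas~\ref{lem:G}--\ref{lem:U} give
\begin{equation}\label{eq:Kbound}
\|\cK\phi\|_{Y_r}\le C(1+|\Lambda|)^{-1/2}\int_Iu\,\omega^{1-r}|\phi|\le C(1+|\Lambda|)^{-1/2}\|\phi\|_{Y_r}.
\end{equation}

\begin{Lemma}\label{lem:limit}
Let $\lambda$ be bounded and $\Lambda\to\hat\Lambda$. Suppose that $\phi$ is bounded in $Y_r$, that $F$ is bounded in $X_r$ and converges locally uniformly to a continuous function $\hat F$, and that $\phi-\cK\phi-GF\to0$ in $Y_r$. Then, along a subsequence, $\phi$ converges locally uniformly to a solution of
\[
(\hat\Lambda-L_0)\hat\phi=\hat F,\qquad |\hat\phi|\le C\min\{1,e^{-3z/4}\}.
\]
If $\hat\phi=0$, then $\cK\phi\to0$ in $Y_r$.
\end{Lemma}

\begin{proof}
The function $\psi=\cK\phi+GF$ is bounded in $Y_r$ and solves
\[
(\Lambda+\mu-\partial-\partial^2)\psi=2uv\phi-v^2W(2uv\phi)+F.
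\]
The right-hand side is locally bounded. So $\psi$, and with it $\phi$, converges locally uniformly along a subsequence. By~\eqref{eq:tight}, $\|uv\phi-u_0v_0\hat\phi\|_{L^1(I)}\to0$.

The contribution of $s>Z/2$ to $W(2uv\phi)$ is bounded by the last term of~\eqref{eq:Wbound}. It tends to zero because $\int_{-Z/2}^sv^2\to\infty$ for each fixed $s$. Since $\sigma\lambda+\gamma\to0$, we conclude that
\[
W(2uv\phi)\to\int_z^\infty e^{-\int_z^sv_0^2}\,2u_0v_0\hat\phi\,ds=2u_0\int_z^\infty v_0\hat\phi
\]
locally uniformly. This gives the limit equation. The last assertion follows from~\eqref{eq:tight} and the first inequality in~\eqref{eq:Kbound}.
\end{proof}

\begin{Proposition}\label{prop:B}
If $(u,v)$ is front-like and $\lambda,\Lambda\to0$, then the operator
\[
\cB(\phi,D)=\big(\phi-\cK\phi+\tfrac32D\,Gf_0,\ \phi(0)\big)
\]
on $Y_r\times\C$ is eventually invertible, with uniformly bounded inverse.
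\end{Proposition}

\begin{proof}
Suppose that $\|\phi\|_{Y_r}+|D|=1$ and $\cB(\phi,D)\to0$. Lemma~\ref{lem:limit} yields a limit with $L_0\hat\phi=\frac32\hat Df_0$ and $\hat\phi(0)=0$. Proposition~\ref{prop:front}(ii) gives $\hat D=0$. Part (i) and $v_0'(0)\ne0$ then give $\hat\phi=0$. Hence $\cK\phi\to0$ and $\phi\to0$ in $Y_r$, a contradiction. So $\cB$ is uniformly bounded below.

For fixed parameters, $\cK$ is compact on $Y_{3/4}$ by the Arzel\`a--Ascoli theorem. If $Z=\infty$, we use here that $2uv\phi-v^2W(2uv\phi)=O(\omega^{7/4})$, so that $\cK\phi$ and its derivative are $O(\omega^{7/8})$. Thus $\cB$ has index zero and is onto for $r=3/4$. When $(\lambda,\Lambda,\zeta)=(0,0,1)$, the same observation shows that $\cK$ maps $Y_{3/4}$ into $Y_1$. Hence $\cB$ is also onto for $r=1$.
\end{proof}

\subsection{Proof of the existence result}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
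Take $(\lambda,\Lambda,\zeta)=(0,0,1)$ and $v_1=Gf_0$. The kernel of $G$ is comparable to $\omega(z-s)$, so $v_1$ satisfies~\eqref{eq:comparable}. Also $v_1\to\min\{1,e^{-z}\}*f_0=v_0$ locally uniformly. We solve
\begin{equation}\label{eq:fixed}
v-A\,G(\cU[v]v^2)=0,\qquad v(0)-v_1(0)=0
\end{equation}
for $(v,A)\in Y_1\times\C$ near $(v_1,u_*)$.

By Lemma~\ref{lem:U}, the residual at $(v_1,u_*)$ is $o(1)$. The derivative there differs by $o(1)$ from $(\phi,\tilde A)\mapsto\cB(\phi,-2\tilde A/(3u_*))$, so it is uniformly invertible. On a complex ball of fixed radius about $v_1$ we have $|v|\le C\omega$ and $\Re v^2\ge\kappa^2\omega^2$, and hence $|\cU[v]|\le\cU[\kappa\omega]$. By~\eqref{eq:tight} with $R=0$, the map in~\eqref{eq:fixed} is uniformly bounded and analytic on this ball. Cauchy's estimate bounds its second derivative on a smaller ball.

The contraction mapping principle now gives a solution that is unique in a closed ball of fixed radius. It is real and lies at distance $o(1)$ from $(v_1,u_*)$. With $u=A\,\cU[v]$, it is a positive, front-like stationary solution of~\eqref{eq:scaled}. If $Z<\infty$, its least period is $Z$ by~\eqref{eq:comparable}. If $Z=\infty$, it tends to $(A,0)$ at both ends. Since $v_1\le(1+o(1))\int f_0$, we have $\max v\to u_*$.

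Denote the value of $A$ by $A_*(\mu,\gamma,Z)$. This function is continuous on $\{Z<\infty\}$ and on $\{Z=\infty\}$. Indeed, if the parameters converge, then a subsequence of the solutions converges locally uniformly. The limit solves~\eqref{eq:fixed} and lies in the ball of uniqueness.

It remains to choose $c$. Let $c_0=\sqrt m\,(\cR/u_*^2)^{1/3}$ and $c\in[c_0/2,2c_0]$. Then $\mu\le C\cR^{-2/3}\le1$ and $c\le C(a^2/\eps)^{1/3}$. Hence $\eps c$ and $\sigma\mu^{-1/2}$ are at most $\eps c^2/\sqrt m\le C(m)(\eps a^4)^{1/3}$. The value of $A$ prescribed by~\eqref{eq:par} is
\[
A(c)=u_*(c_0/c)^{3/2}(1+O(\eps c)).
\]
Since $A(c)\rho=ac^{-5/2}(\nu+c)^{-1/2}$ and $\sigma/\gamma=m/\mu$,
\[
\rho\mu^{-3/2}+\rho\sigma/\gamma\le C(m)\,a(\eps c)^{1/2}\le C(m)(\eps a^4)^{1/3}.
\]
This proves the bound on $\iota$. The intermediate value theorem gives a solution of $A(c)=A_*$ with $c=(1+o(1))c_0$, and~\eqref{eq:speed} follows.
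\end{proof}

\section{Stability}\label{sec:stab}

In the moving frame, the linearization of~\eqref{eq:K} about a stripe pattern is
\[
\cL=\begin{pmatrix}(\nu+c)\partial_\xi-1-V^2&-2UV\\ V^2&\Delta+c\partial_\xi-m+2UV\end{pmatrix}.
\]
The pattern is \emph{spectrally stable} if $\cL$ has no spectrum in $\Re\lambda>0$ on $L^2(\R^2)$. The Busse balloon is the set of $(a,T)$ for which a spectrally stable pattern of wavelength $T$ exists.

For $\theta\in[-\pi,\pi]$ and $\ell\in\R$, let $\cL(\theta,\ell)$ be the operator obtained by replacing $\partial_y$ with $i\ell$ and imposing the Floquet multiplier $e^{i\theta}$ over one period. For $T=\infty$ we put $\theta=0$ and let it act on $L^2(\R)$.

\subsection{Formal computation of small eigenvalues}

The following heuristic is not used in the proofs, but it explains the result. Each band absorbs nearly all the water that reaches it. Its speed is therefore set, through~\eqref{eq:speed}, by the distance to its uphill neighbor. The positions $x_j(y,t)$ of the bands should then obey $\partial_tx_j\approx\partial_y^2x_j+c(x_{j+1}-x_j)$, where $c(\cdot)$ is the speed as a function of the wavelength. Linearizing gives
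\[
\lambda\approx-\ell^2-c'(T)(1-e^{i\theta}),\qquad c'(T)\approx\frac{2\eps c}{3(e^{\eps T}-1)}>0.
\]
A band that falls behind receives more water and catches up.

\subsection{Main stability results}

We increase $\cR_+$ and decrease $\eps_0(m)$ if necessary. Put
\[
\eta=\frac{\min\{m,8\}}{64},\qquad d=\frac{2\eps c}{3\,(e^{\eps T/(1+\eps c)}-1)},
\]
so that $d=0$ if $T=\infty$.

\begin{Theorem}[Spectrum of the stripes]\label{thm:spec}
The patterns of Theorem~\ref{thm:exist} are spectrally stable. More precisely:
\begin{enumerate}[(i)]
\item For $\ell^2\le3\eta/2$, the operator $\cL(\theta,\ell)$ has an algebraically simple eigenvalue $\lambda_0(\theta,\ell)$, analytic in $(\theta,\ell^2)$. Uniformly in these variables,
\begin{align*}
\lambda_0&=-\ell^2-d(1-e^{i\theta})+o(\ell^2+d|\theta|),\\
\Re\lambda_0&=-(1+o(1))\big(\ell^2+d(1-\cos\theta)\big).
\end{align*}
\item For all $\theta$ and $\ell$, the operator $\cL(\theta,\ell)$ has no other spectrum in $\Re\lambda\ge-\eta$.
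\end{enumerate}
\end{Theorem}

\begin{Theorem}[Nonlinear stability in the plane]\label{thm:nonlin}
Let $\Phi$ be a pattern of Theorem~\ref{thm:exist}. Put $n=2$ if $T<\infty$ and $n=1$ if $T=\infty$. There are $E_*,C_*>0$, depending on $\Phi$, such that the following holds. If $E_0=\|g\|_{L^1(\R^2)}+\|g\|_{H^2(\R^2)}\le E_*$, then the solution of~\eqref{eq:K} with initial value $\Phi+g$ exists for all $t\ge0$, and
\begin{align*}
\|(U,V)(t)-\Phi(\cdot-ct)\|_{H^2(\R^2)}&\le C_*E_0(1+t)^{-n/4},\\
\|(U,V)(t)-\Phi(\cdot-ct)\|_{L^\infty(\R^2)}&\le C_*E_0(1+t)^{-n/2}.
\end{align*}
\end{Theorem}

\begin{Theorem}[Instability of all short patterns]\label{thm:unstable}
There is an absolute constant $\cR_->0$ such that the following hold under~\eqref{eq:regime}.
\begin{enumerate}[(i)]
\item If $a^2<\eps m^{3/2}$, there is no stripe pattern.
\item If $\cR\le\cR_-$, every stripe pattern of wavelength $T$, with any speed $c\in\R$, is spectrally unstable. The instability occurs already for $\ell=0$.
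\end{enumerate}
\end{Theorem}

Since $s/2\le1-e^{-s}\le s$ for $0\le s\le1$, these theorems have the following consequence.

\begin{Corollary}[The Busse balloon]
Fix $a,m>0$ and let $T_0=m^{3/4}/(a\sqrt\eps)$. For small $\eps$, there is a spectrally and nonlinearly stable pattern of every wavelength $T\ge2\cR_+^{1/2}T_0$, including $T=\infty$. There is no spectrally stable pattern of wavelength $T\le\cR_-^{1/2}T_0$.
\end{Corollary}

\section{Proof of spectral stability}\label{sec:specproof}

In this section $(u,v)$ is the front-like solution of \S\ref{sec:persist}, and $\lambda$ and $\ell^2$ are measured in units of $c^2$. Then $\eta$ becomes $\mu_1/8$ and $d$ becomes $\frac23\delta(1+o(1))$. With $\Lambda=\lambda+\ell^2$ and multiplier $\zeta=e^{i\theta}$, the eigenvalue problem reads
\begin{equation}\label{eq:evp}
(\sigma\lambda+\gamma+v^2-\partial)w=-2uv\phi,\qquad (\Lambda+\mu-\partial-\partial^2)\phi=2uv\phi+v^2w.
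\end{equation}

\subsection{Reduction to a neighborhood of the origin}\label{sec:away}

In $\Re\lambda\ge-\mu_1/2$ the spectrum consists of eigenvalues. For $Z<\infty$ this holds because the resolvent is compact. For $Z=\infty$ the operator is a relatively compact perturbation of the diagonal operator at the desert state, whose spectrum lies in $\Re\lambda\le-\mu_1$.

Eliminating $w=-W(2uv\phi)$, we see that $\lambda$ is an eigenvalue exactly when $\phi=\cK\phi$ has a nonzero solution in $Y_{3/4}$. For $Z=\infty$, note that an $L^2$ eigenfunction is bounded. Then $2uv\phi+v^2w=O(\omega)$ lies in $X_{3/4}$, so $\phi\in Y_{3/4}$. Conversely, $\phi\in Y_{3/4}$ gives $w\in L^2$ because $\Re(\sigma\lambda+\gamma)>0$.

Consider any sequence of such eigenvalues with $\iota\to0$, and normalize $\|\phi\|_{Y_{3/4}}=1$. By~\eqref{eq:Kbound}, $\Lambda$ is bounded. Since $\ell^2\le|\Lambda|+\mu_1$, so is $\lambda$. Lemma~\ref{lem:limit} gives a nonzero solution of $L_0\hat\phi=\hat\Lambda\hat\phi$ with $\Re\hat\Lambda\ge0$. Proposition~\ref{prop:front} forces $\hat\Lambda=0$. Hence $\Lambda$, $\ell$ and $\lambda$ all tend to zero.

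\subsection{The reduced equation}

We now regard $\lambda,\Lambda,\zeta$ as independent admissible parameters with $\lambda,\Lambda\to0$. By Proposition~\ref{prop:B}, the equation
\begin{equation}\label{eq:defD}
\cB(\phi,D)=(0,v'(0))
\end{equation}
defines an analytic function $D(\lambda,\Lambda,\zeta)$. We have $v'(0)\ne0$. A nonzero solution of $\phi=\cK\phi$ has $\phi(0)\ne0$ because $\cB$ is injective. So such a solution exists exactly when $D=0$, and it is then unique up to a factor.

The coupling $\delta$ between bands can be exponentially small. The error in the following expansion must therefore be small relative to each of the terms.

\begin{Proposition}\label{prop:D}
Let $\tau=|\lambda|+|\Lambda|+\delta|1-\zeta|$. As $\iota,\lambda,\Lambda\to0$,
\[
D=\Lambda+\tfrac23\delta(1-\zeta)+o(\tau).
\]
\end{Proposition}

\begin{proof}
The pair $(u',v')$ solves~\eqref{eq:evp} at $(\lambda,\Lambda,\zeta)=(0,0,1)$, so we may assume $\tau>0$. Fix a smooth nondecreasing function $\chi_0$ that equals $0$ for $z\le-1$ and $1$ for $z\ge-1/2$. Put $\chi=1+(\zeta-1)\chi_0(\cdot-Z/2)$, with $\chi=1$ if $Z=\infty$. Then $\chi(u',v')$ has multiplier $\zeta$. Substituting it into~\eqref{eq:evp} and eliminating the water gives $\chi v'=\cK(\chi v')+GF$, where
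\begin{equation}\label{eq:F}
F=\Lambda\chi v'-v^2W(\chi'u')+\sigma\lambda\,v^2W(\chi u')-\big[(\chi'+\chi'')v'+2\chi'v''\big].
\end{equation}
We estimate the four terms. Write $f=uv^2$, so that $v=Gf$ at the parameters $(0,0,1)$.

\emph{First term.} By~\eqref{eq:submult},
\[
\|v'\|_{X_{3/4}}\le\|f\|_{X_{3/4}}\int_\R|E'|E^{-3/4}\le C.
\]
Also $|v'|+|v''|\le C\omega$, and $v'\to v_0'$ locally uniformly.

\emph{Fourth term.} It is supported in $[Z/2-1,Z/2]$. By~\eqref{eq:tails}, its norm in $X_{3/4}$ is at most $C|1-\zeta|e^{-\beta Z/8}=o(\tau)$.

\emph{Third term.} The function $j=A\rho-\gamma u$ satisfies $u'=f-j$ and $j'=\gamma(j-f)$. Hence
\begin{equation}\label{eq:uprime}
u'(z)=f(z)-\gamma\int_z^\infty e^{-\gamma(s-z)}f(s)\,ds,
\end{equation}
and $\|u'\|_{L^1(I)}\le2\|f\|_{L^1(I)}\le C$. By Lemma~\ref{lem:W}, the third term is $O(\sigma\mu^{-1/2}|\lambda|)=o(\tau)$, both in $X_{3/4}$ and uniformly.

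\emph{Second term.} It vanishes if $Z=\infty$, so let $Z<\infty$. Lemma~\ref{lem:U} and $\gamma\le\beta$ give $\int_Ie^{-\gamma s}f\to u_*$. Sum~\eqref{eq:uprime} over the periods, using $\gamma\sum_{n\ge1}e^{-\gamma nZ}=\delta$. On $[Z/2-1,Z/2]$ we obtain
\[
u'(z)=-\delta e^{\gamma z}\int_Ie^{-\gamma s}f+O(e^{-\beta Z})=-(u_*+o(1))\,\delta e^{\gamma z}.
\]
Therefore, for $-Z/2\le z\le Z/2-1$,
\[
W(\chi'u')(z)=(u_*+o(1))\,\delta(1-\zeta)\exp\Big(\gamma z-\sigma\lambda(Z/2-z)-\int_z^{Z/2}v^2\Big).
\]
The modulus of the right-hand side, times $C$, is also a bound on the rest of $I$. The delay factor is harmless. Indeed, for $0\le t\le Z/2$,
\[
\delta|e^{-\sigma\lambda t}-1|\le\rho\sigma|\lambda|\tfrac Z2e^{-\gamma Z/2}\le\frac{\rho\sigma}{\gamma}|\lambda|=o(|\lambda|),
\]
while $|e^{(\gamma+\sigma\lambda)z}|\le1$ for $z\le0$. Together with~\eqref{eq:tails} and~\eqref{eq:wake}, these bounds show that $\|v^2W(\chi'u')\|_{X_{3/4}}\le C\tau$. They also show that $v^2W(\chi'u')=\delta(1-\zeta)f_0+o(\tau)$ locally uniformly.

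In summary, $\|F\|_{X_{3/4}}\le C\tau$, and $F=\Lambda v_0'-\delta(1-\zeta)f_0+o(\tau)$ locally uniformly. The difference $\tilde\phi=\phi-\chi v'$ satisfies $\cB(\tilde\phi,D)=(-GF,0)$, so $\|\tilde\phi\|_{Y_{3/4}}+|D|\le C\tau$. Pass to a subsequence along which $\Lambda/\tau$, $\delta(1-\zeta)/\tau$ and $D/\tau$ converge to $\Lambda_1$, $\delta_1$ and $D_1$. Lemma~\ref{lem:limit}, applied to $\tilde\phi/\tau$, gives a solution of
\[
L_0\hat\phi=\Lambda_1v_0'+(\tfrac32D_1-\delta_1)f_0.
\]
By Proposition~\ref{prop:front}(ii), $D_1=\Lambda_1+\frac23\delta_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}}

Let $s\in\C$ satisfy $|s|\le\mu_1/4$, and let $\zeta$ be admissible. Since $\delta=o(\mu_1)$, we have $D(\lambda,\lambda+s,\zeta)=\lambda+s+o(\mu_1)$ on $|\lambda|\le\mu_1/2$. By Rouch\'e's theorem there is exactly one zero $\lambda_0(s,\zeta)$ in this disc, and it is simple and analytic. Proposition~\ref{prop:D} gives
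\[
\varrho(s,\zeta):=\lambda_0+s+\tfrac23\delta(1-\zeta)=o(|s|+\delta|1-\zeta|).
\]
Cauchy's estimate yields $\partial_s\varrho=o(1)$ for $|s|\le3\mu_1/16$. For $Z<\infty$ it also yields $\partial_\theta^2\varrho(0,e^{i\theta})=o(\delta)$. The problem is real, so $\Re\varrho(0,e^{i\theta})$ is even in $\theta$, and it vanishes at $\theta=0$. Hence $\Re\varrho(\ell^2,e^{i\theta})=o(\ell^2+\delta\theta^2)$. This proves both expansions in (i).

Suppose that $\lambda_0$ had a generalized eigenfunction. We may normalize it so that its second component vanishes at $0$. Differentiate the solution $(w,\phi)$ of~\eqref{eq:defD} along $\Lambda=\lambda+s$ at $\lambda_0$, and subtract the generalized eigenfunction. The second component of the difference, together with $dD/d\lambda$, lies in the kernel of $\cB$. Thus $dD/d\lambda=0$, which contradicts the simplicity of the zero.

Finally, let $\lambda$ be any eigenvalue with $\Re\lambda\ge-\mu_1/8$. By \S\ref{sec:away}, Proposition~\ref{prop:D} applies and gives $\lambda=-(1+o(1))\ell^2+O(\delta)$. Hence $\ell^2<3\mu_1/16$ and $|\lambda|<\mu_1/2$, so $\lambda=\lambda_0$. This proves (ii). Spectral stability on $L^2(\R^2)$ follows from (i), (ii) and the uniform resolvent bound at the start of \S\ref{sec:linear}. \qed

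\section{Nonlinear stability}\label{sec:nonlin}

We return to the original variables and fix $\Phi$. Constants may now depend on $\Phi$. The argument adapts the theory of diffusive stability~\cite{Sch,Kap,Uec}, with a splitting of the semigroup as in~\cite{JZ}. The water equation has no smoothing. We therefore apply the phase shift to $\Phi$ rather than to the solution, which keeps the problem semilinear.

\subsection{Linear estimates}\label{sec:linear}

For $\Re\lambda\ge-1/2$, the first diagonal entry of $\lambda-\cL(\theta,\ell)$ has an inverse of norm at most $2$. The inverse of the second tends to zero in norm as $|\lambda|+|\ell|\to\infty$. The off-diagonal entries are bounded. A Neumann series for the Schur complement (compare~\cite{GL}) therefore bounds the resolvent uniformly for large $|\lambda|+|\ell|$.

Let $k=(\theta/T,\ell)$ and $\mathbf x=(\xi,y)$ if $n=2$, and let $k=\ell$ and $\mathbf x=y$ if $n=1$. Denote by $\check g(k)$ the corresponding Bloch or Fourier transform of $g$. For a small $k_0>0$, let $\Pi$ be the projection onto the modes $\lambda_0(k)$ with $|k|\le k_0$. Then
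\begin{equation}\label{eq:crit}
e^{t\cL}\Pi g=\int_{|k|\le k_0}e^{ik\cdot\mathbf x+\lambda_0(k)t}\,q(k,\xi)\,\langle q^*(k),\check g(k)\rangle\,dk,
\end{equation}
where $q$ and $q^*$ are the eigenfunction and the adjoint eigenfunction. We have
\[
|\langle q^*,\check g\rangle|\le C\|g\|_{L^1},\qquad \Re\lambda_0\le-\kappa|k|^2,\qquad |\lambda_0|+\|q(k)-\Phi'\|_{H^2}\le C|k|^{3-n}.
\]
For $n=1$ the last bound holds because the operator depends only on $\ell^2$.

By Theorem~\ref{thm:spec}(i)--(ii) and the bound above, the resolvent of $\cL$ on the range of $1-\Pi$ is uniformly bounded in $\Re\lambda\ge0$. The Gearhart--Pr\"uss theorem~\cite{Pr} states that a $C_0$-semigroup on a Hilbert space with this property decays exponentially. The decay passes from $L^2$ to $H^2$, because solutions of $h_t=\cL h$ satisfy
\[
\tfrac d{dt}\|\nabla^jh\|_{L^2}^2\le-\|\nabla^jh\|_{L^2}^2+C\|h\|_{H^{j-1}}^2,\qquad j=1,2.
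\]
This inequality uses the damping in the first equation, and the diffusion and interpolation in the second.

Let $s(t)g$ be the scalar function obtained from~\eqref{eq:crit} by omitting $q$ and multiplying by a smooth cutoff in time that vanishes near $t=0$ and equals $1$ for $t\ge1$. Put $S(t)=e^{t\cL}-\Phi's(t)$. For $\|g\|_{L^1\cap H^2}\le1$, Parseval's identity and direct integration give
\begin{equation}\label{eq:lin}
\begin{gathered}
\|s(t)g\|_{H^4}\le C(1+t)^{-n/4},\qquad \|\nabla s(t)g\|_{H^3}\le C(1+t)^{-n/4-1/2},\\
\|(\partial_t,\partial_\xi,\nabla^2)s(t)g\|_{H^2}+\|S(t)g\|_{H^2}\le C(1+t)^{n/4-3/2},\qquad \|s(t)g\|_{L^\infty}\le C(1+t)^{-n/2}.
\end{gathered}
\end{equation}
Norms of $s(t)g$ are taken on $\R^n$, and $\partial_\xi s(t)g=0$ if $n=1$.

\subsection{Proof of Theorem~\ref{thm:nonlin}}

Write the equation in the moving frame as $\partial_t(U,V)=\mathcal A(U,V)+N(U,V)$, where $\mathcal A$ is the differential part. We seek a solution of the form $\Phi_\psi+h$, where $\Phi_\psi=\Phi(\xi+\psi(\mathbf x,t))$ has components $(U_\psi,V_\psi)$. The residual of $\Phi_\psi$ is
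\[
\mathcal E(\psi)=(\partial_t-\mathcal A)\Phi_\psi-N(\Phi_\psi)=
\begin{pmatrix}U_\psi'\,(\psi_t-(\nu+c)\psi_\xi)\\ V_\psi'\,(\psi_t-c\psi_\xi-\Delta\psi)-V_\psi''\,(2\psi_\xi+|\nabla\psi|^2)\end{pmatrix}.
\]
Its linear part is $(\partial_t-\cL)(\psi\Phi')$. The equation is thus equivalent to $(\partial_t-\cL)(\psi\Phi'+h)=Q$, with
\[
Q=(\partial_t-\cL)(\psi\Phi')-\mathcal E(\psi)+N(\Phi_\psi+h)-N(\Phi_\psi)-N'(\Phi)h.
\]
Since $s(0)=0$, it suffices to solve
\begin{equation}\label{eq:duhamel}
\psi=s(t)g+\int_0^ts(t-t')Q(t')\,dt',\qquad h=S(t)g+\int_0^tS(t-t')Q(t')\,dt'.
\end{equation}
For the same reason, differentiating the first integral in $t$ produces no boundary term.

Let $\|(\psi,h)\|_*$ be the least constant for which~\eqref{eq:lin} holds with $(\psi,h)$ in place of $(s(t)g,S(t)g)$. Every term of $Q$ is a smooth coefficient times one of
\[
\psi\psi_t,\qquad \psi\psi_\xi,\qquad \psi\Delta\psi,\qquad |\nabla\psi|^2,\qquad \psi h_i,\qquad h_ih_j.
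\]
For $n=1$, the coefficients of the first five decay exponentially in $\xi$. Since $H^2$ is an algebra, on the unit ball we have
\[
\|Q(t)\|_{L^1\cap H^2}\le C(1+t)^{-3/2}\|(\psi,h)\|_*^2,
\]
together with the corresponding Lipschitz estimate. For $0\le p\le3/2$,
\[
\int_0^t(1+t-t')^{-p}(1+t')^{-3/2}dt'\le C(1+t)^{-p}.
\]
Hence~\eqref{eq:duhamel} is a contraction on a ball of radius $CE_0$ when $E_0$ is small. The bounds on $\psi$ and $h$ give the stated bounds on $\Phi_\psi-\Phi+h$. \qed

\begin{Remark}
Besides the form of the equations, this proof uses only that $0$ is a simple eigenvalue for $k=0$, that $\Re\lambda_0\le-\kappa|k|^2$ near $k=0$, and that all other spectrum of each $\cL(\theta,\ell)$ lies in $\Re\lambda<0$. These properties are established in~\cite{BCD} for the stripes, gaps and fronts of the modified model. The conclusion of Theorem~\ref{thm:nonlin}, with $n=1$, therefore holds for those waves too.
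\end{Remark}

\section{Instability of short wavelengths}\label{sec:unstable}

We now prove Theorem~\ref{thm:unstable}. The notation of this section is independent of \S\S\ref{sec:persist}--\ref{sec:nonlin}. The idea is that, when $\cR$ is small, a single period removes only a small fraction of the passing water. The water then cannot check the instability of the scalar equation for $V$.

\subsection{A priori bounds}

Let $(U,V)$ be any stripe pattern. Evaluating~\eqref{eq:TW} at the extrema of $U$ gives $0<U\le a$. Also $V>0$ and $V'\not\equiv0$. The Green's function $\Gamma$ of $m-c\partial-\partial^2$ is positive and unimodal, with maximum $(c^2+4m)^{-1/2}$ and integral $1/m$. So, for small $\eps$,
\[
V=\Gamma*(UV^2)=(\nu+c)\Gamma'*U+\Gamma*(a-U)\le a\Big(\frac{|\nu+c|}{\sqrt{c^2+4m}}+\frac1m\Big)\le\frac{a\nu}{\sqrt m}.
\]
At a maximum of $V$ we have $UV\ge m$. Hence $a^2\nu\ge m^{3/2}$, which proves (i). It follows that $\cR\ge(1-e^{-\eps T})^2$. If $\cR\le1/4$, then
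\begin{equation}\label{eq:short}
T\le\nu,\qquad \eps a^2T^2m^{-3/2}\le4\cR.
\end{equation}

From now on, integrals and $L^2$ norms are taken over one period. Integrating~\eqref{eq:TW} gives $m\int V=\int UV^2\le aT$. Unimodality gives $\sum_n\Gamma(\xi+nT)\le\max\Gamma+1/(mT)$. Therefore
\begin{equation}\label{eq:Vbound}
\int V\le\frac{aT}m,\qquad V\le a\Big(\frac T{\sqrt{c^2+4m}}+\frac1m\Big).
\end{equation}

We claim that $c\ge0$. The second equation of~\eqref{eq:TW} gives $c\|V'\|^2=-\int UV^2V'=\frac13\int U'V^3$. Put $\hat V=(a/U-1)^{1/2}$. Then $(\nu+c)U'=U(V^2-\hat V^2)$ and $\int U'\hat V^3=0$, so
\[
3c(\nu+c)\|V'\|^2=\int U(V^2-\hat V^2)(V^3-\hat V^3)\ge0.
\]
It remains to exclude $c\le-\nu$. In that case $V\le a(1+1/m)$ by~\eqref{eq:Vbound}. Differentiating the first equation of~\eqref{eq:TW} and testing with $U'$ gives $\int(1+V^2)U'^2=-2\int UVU'V'$, and hence $\|U'\|\le a\|V'\|$. Thus
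\[
\nu\|V'\|^2\le\Big|\int(U-U(0))V^2V'\Big|\le a^3(1+1/m)^2T\|V'\|^2.
\]
By~\eqref{eq:short} this gives $\nu\le C(m)a^2\nu^{1/2}$, which contradicts~\eqref{eq:regime}.

\subsection{Reduction to a scalar equation}

Suppose that (ii) fails. Then there is a sequence of patterns with $\cR\to0$ whose linearizations, for $\ell=0$, have no bounded eigenfunctions with $\Re\lambda>0$. The value of $m$ may vary along the sequence, but for each term we may take $\eps(1+a^4)$ as small as we wish. After replacing $T$ by a multiple if necessary, we may therefore assume
\[
P:=\sqrt m\,T\to\infty,\qquad T\le\nu,\qquad \eps a^2T^2m^{-3/2}\to0.
\]
The bounds~\eqref{eq:Vbound} hold for this period too.

Use $\sqrt m\,\xi$ as the independent variable. Put $\bar U=\max U$, $g=U/\bar U$, $q=\bar UV/m$ and $\tilde c=c/\sqrt m$. Then
\begin{equation}\label{eq:q}
q''+\tilde cq'-q+gq^2=0,\qquad g'=(p_0+p_1q^2)g-p_0a/\bar U,
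\end{equation}
where $p_0=1/(\sqrt m(\nu+c))$ and $p_1=p_0m^2/\bar U^2$. We have $p_0P\le1$ and, by~\eqref{eq:Vbound},
\[
\vartheta:=p_1\int_0^Pq^2=\frac1{\nu+c}\int_0^TV^2\le\frac{\eps a^2T^2}{m^{3/2}}\Big(\frac12+\frac1P\Big)\to0.
\]

\begin{Lemma}\label{lem:scalar}
Along the sequence, $g\to1$ uniformly, $1\le\max q\le2$ eventually, $q'$ is uniformly bounded, and $\tilde c\to0$.
\end{Lemma}

\begin{proof}
Since $U\le a$, we have $(\log g)'\le p_1q^2$. By periodicity, $e^{-\vartheta}\le g\le1$ and $\int|g'|\le2\vartheta$. Let $M=\max q$. The equation gives $M\ge1$ and $\min q\le e^\vartheta$.

The energy $\frac12q'^2-\frac12q^2+\frac13gq^3$ has derivative $-\tilde cq'^2+\frac13g'q^3$. Hence $\tilde c\|q'\|^2\le\vartheta M^3$, and the energy oscillates by at most $2\vartheta M^3$. It is negative at a minimum of $q$, where $gq\le1$. Evaluating it at a maximum gives $M\le2$. With $F(q)=q^3/3-q^2/2$, we obtain
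\begin{equation}\label{eq:energy}
\tfrac12q'^2=F(M)-F(q)+o(1)
\end{equation}
uniformly. In particular, $q'$ is bounded.

Suppose that $\tilde c\ge\kappa>0$ along a subsequence. Then $\|q'\|\to0$. If $M$ stayed away from $1$, then by~\eqref{eq:energy} $q$ would cross a fixed interval with $|q'|$ bounded below, which is impossible. So $M\to1$. Since $F$ has its strict minimum on $[0,2]$ at $1$, equation~\eqref{eq:energy} gives $q\to1$ uniformly. Thus $p_1P\to0$.

Now $g''=(p_0+p_1q^2)g'+2p_1gqq'$, and $g'$ has a zero. Gronwall's inequality gives $\|g'\|\le Cp_1P\|q'\|=o(\|q'\|)$. Differentiating the first equation of~\eqref{eq:q}, we find
\[
\|(\partial^2+\tilde c\partial+1)q'\|=\|2(1-gq)q'-g'q^2\|=o(\|q'\|).
\]
The symbol $1-k^2+i\tilde ck$ is bounded away from zero. So $q'\equiv0$, a contradiction.
\end{proof}

Let $H=\partial^2-1+2q$ act on $L^2(0,P)$ with antiperiodic boundary conditions, and put $N=\int_0^Pq$.

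\begin{Lemma}\label{lem:count}
There are $\lambda_*,\kappa>0$ such that, far enough along the sequence, $H\le3$ and $H$ has at least $\kappa N$ eigenvalues in $[\lambda_*,3]$.
\end{Lemma}

\begin{proof}
The bound $H\le3$ follows from $q\le2$. Fix $R\ge1$. Choose a maximal $2R$-separated set $x_1,\dots,x_J$ in $\{q\ge1/2\}\subset\R/P\mathbb Z$. Then $\{q\ge1/2\}$ has measure at most $4RJ$. Hence $N=\int gq^2\le N/2+16RJ$, so $J\ge N/(32R)$.

Let $\chi_i(x)=(1-|x-x_i|/R)_+$. Since $P>2R$, the functions $\chi_iq$ extend antiperiodically, and their supports do not overlap. By~\eqref{eq:q},
\[
\langle H\chi_iq,\chi_iq\rangle=\int\big[(2-g)\chi_i^2q^3+\tilde c\,\chi_i\chi_i'q^2-\chi_i'^2q^2\big]\ge\kappa-4\tilde c-8/R.
\]
Here $\kappa$ is independent of $R$, because $q(x_i)\ge1/2$ and $q'$ is bounded. Also $\|\chi_iq\|^2\le8R$. Choose $R$ large and apply the min-max principle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unstable}(ii)}

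The eigenvalues of $H$ need not be separated by gaps, so their persistence under a small non-self-adjoint perturbation is not automatic. We compare determinants instead.

Let $\Omega=\{|\Im\lambda|<\Re\lambda\}$, and look for antiperiodic eigenfunctions with eigenvalue $m\lambda$, where $\lambda\in\Omega$. The equations are
\[
(mp_0\lambda+p_0+p_1q^2-\partial)w=-2p_1gq\phi,\qquad (\lambda+1-\tilde c\partial-\partial^2)\phi=2gq\phi+q^2w.
\]
Let $W$ be the inverse of the first operator. Since $|1+e^{-X}|\ge1/2$ for $X\in\Omega$, its kernel is bounded by $2$. The problem is equivalent to $q^{1/2}\phi=Kq^{1/2}\phi$, where
\[
K=2q^{1/2}(\lambda+1-\tilde c\partial-\partial^2)^{-1}q^{1/2}\,\big(g-p_1q^{3/2}Wgq^{1/2}\big).
\]
We compare $K$ with $K_0=2q^{1/2}(\lambda+1-\partial^2)^{-1}q^{1/2}$.

Since $\int q\le\int q^2$ and $q\le2$, the Hilbert--Schmidt norm of $p_1q^{3/2}Wgq^{1/2}$ is at most $3\vartheta$. For a Fourier multiplier $b$, the trace norm of $q^{1/2}b(-i\partial)q^{1/2}$ is at most $(N/P)\sum|b(k)|$, summed over $k\in(2\mathbb Z+1)\pi/P$. With Lemma~\ref{lem:scalar} this gives, uniformly on $\Omega$,
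\begin{equation}\label{eq:trace}
\|K\|_{\rm tr}+\|K_0\|_{\rm tr}\le CN,\qquad \|K-K_0\|_{\rm tr}=o(N),\qquad \|K-K_0\|=o(1).
\end{equation}

The functions
\[
h=N^{-1}\log|\det(1-K)|,\qquad h_0=N^{-1}\log|\det(1-K_0)|
\]
are subharmonic on $\Omega$ and bounded above by $C$. By assumption there is no eigenvalue in $\Omega$, so $h$ is harmonic. At a fixed large real $\lambda$ we have $\|K\|\le1/2$, and hence $|h|\le C$ there. By Harnack's inequality, a subsequence of $h$ converges locally uniformly to a harmonic function $h_\infty$.

For fixed $\lambda\in\Omega\setminus(0,3]$, the operator $(1-K_0)^{-1}=1+2q^{1/2}(\lambda-H)^{-1}q^{1/2}$ is uniformly bounded. By~\eqref{eq:trace},
\[
h-h_0=N^{-1}\log\big|\det\big(1-(1-K_0)^{-1}(K-K_0)\big)\big|\to0.
\]
So $h_0\to h_\infty$ almost everywhere. A sequence of subharmonic functions that is bounded above either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$~\cite[Theorem~4.1.9]{Hor}. Along a subsequence, the positive measures $\Delta h_0$ therefore converge to $\Delta h_\infty=0$.

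On the other hand, the zeros of $\det(1-K_0)$ in $\Omega$ are the positive eigenvalues of $H$, with multiplicity. By Lemma~\ref{lem:count}, $\Delta h_0$ gives mass at least $2\pi\kappa$ to the compact set $[\lambda_*,3]\subset\Omega$. This is a contradiction.

Hence, for $\cR\le\cR_-$, there is a bounded eigenfunction with $\Re\lambda>0$ and $\ell=0$. Cutting it off on large squares shows that its eigenvalue belongs to the spectrum of $\cL$ on $L^2(\R^2)$. \qed

\section{Discussion}\label{sec:disc}

Klausmeier's equations support stable planar stripes without any added carrying capacity. For fixed rainfall and strong advection, the stable wavelengths contain a half-line, which gives a rigorous form of the multistability discussed in~\cite{PNAS}. The number $\cR$ separates two mechanisms. When it is large, each band captures nearly all the incoming water, and the limited supply stabilizes both its amplitude and its position. When it is small, the water passes almost undepleted and cannot prevent some bands from growing at the expense of others.

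Three questions remain open. The first is the exact boundary of the balloon. Our constants $\cR_\pm$ come from compactness arguments and are not explicit. Between them $\mu$ is of order one, and the inequality $|v'|<v$ behind~\eqref{eq:identity} fails at the leading edge of a band. The second is the range $a\gtrsim\eps^{-1/4}$, where our estimate~\eqref{eq:tight} is no longer uniform in the wavelength. The third is the effect of water diffusion, which is expected to destabilize these stripes transversely once it is strong enough~\cite{Siero,BCD,Car}.

\end{document}
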